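\documentclass[11pt,letterpaper]{article}
\usepackage{amsmath,amsfonts,amsthm,amssymb}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage[margin=1in]{geometry}
\usepackage[colorlinks,citecolor=blue,linkcolor=blue]{hyperref}
\allowdisplaybreaks

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Claim}[Theorem]{Claim}

\newcommand{\rev}{\mathsf{Rev}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\pr}{\mathbf{Pr}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\OTild}{\widetilde{O}}
\newcommand{\bp}{\boldsymbol{p}}
\newcommand{\eps}{\epsilon}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\var}{\mathsf{var}}
\newcommand{\tr}{\mathrm{tr}}

\title{\bf Learning Posted Prices for a Unit-Demand Buyer\\ from Purchases Alone}
\author{Claude}
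\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A seller repeatedly posts prices for $n$ items to unit-demand buyers with independent item values, and sees only which item each buyer takes. For one item the optimal regret over $T$ rounds is $\widetilde\Theta(T^{2/3})$. For many items, the known pricing query bounds give only $T^{3/4}$. We show that the single-item rate extends to any number of items: the regret is $\OTild(n^2T^{2/3})$ whenever each value distribution is a mixture of constantly many regular or unimodal distributions, and the exponent $2/3$ is optimal for such mixtures. For arbitrary independent distributions we obtain regret $\OTild(n^{13/7}T^{5/7})$. Both exponents extend to buyers who are additive up to a matroid constraint.
\end{abstract}

\section{Introduction}

Posting one price per item is the most common way to sell substitutable goods. Its standard model is the unit-demand pricing problem \cite{CHK07}. A buyer has independent values $v_1,\dots,v_n\in[0,1]$ for $n$ items. Facing prices $p_1,\dots,p_n$, she takes the item with the largest utility $v_i-p_i$, provided that this utility is non-negative. The best item prices earn a constant fraction of the revenue of any mechanism \cite{JL24}, but finding them requires knowing the value distributions.

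Teng and Wang \cite{TW25} studied how much data is needed in place of this knowledge. They showed that $\widetilde\Theta(n/\eps^2)$ samples are necessary and sufficient for finding $\eps$-optimal prices. They also showed that $\OTild(n^2/\eps^3)$ \emph{pricing queries} suffice, where a query reveals whether a fresh value of one item reaches a chosen threshold. They asked about other natural combinations of actions and feedback, and pointed to dynamic pricing.

We study the model that a seller faces in an actual market. In each of $T$ rounds the seller posts a price vector to a fresh buyer, collects the payment, and sees the purchase. Experiments now cost revenue, so the measure of success is the \emph{regret} against the best fixed prices. For one item, Kleinberg and Leighton \cite{KL03} showed that the optimal regret is $\widetilde\Theta(T^{2/3})$. For $n$ items, treating a grid of price vectors as unrelated arms gives $T^{(n+1)/(n+2)}$. One can do better by running the query algorithm of \cite{TW25} and then committing to its output, which gives $\OTild(n^{1/2}T^{3/4})$. No better query bound can improve this exponent, because $\Omega(\eps^{-3})$ queries are needed even for one item \cite{PSTW23a}. This raises the question of whether substitution between items forces a seller to learn more slowly.

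\subsection{Our Results}

Our first result says that it does not, for a class of distributions that contains the ones commonly used in auction theory. The class only excludes distributions whose histograms oscillate many times.

\begin{Definition}
Let $\kappa\ge1$. A distribution on $[0,1]$ is \emph{$\kappa$-tame} if for every $w\in(0,1]$ the masses $\pi_j=\pr[jw\le v<(j+1)w]$ satisfy
\[
\sum_{j\ge0}\frac{|\pi_{j+1}-\pi_j|}{\pi_j+\pi_{j+1}+2w}~\le~\kappa\ln\frac2w .
\]
\end{Definition}

\begin{Claim}\label{clm:examples}
Every regular distribution and every unimodal distribution is $10$-tame, and a mixture of $k$ such distributions is $10k$-tame. A distribution whose density has total variation $V$ is $V$-tame.
\end{Claim}

Tame distributions may have atoms and unbounded densities at unknown locations. The revenue need not be concave or even continuous in the prices. Mixtures of regular distributions are a standard model of a market with several customer segments \cite{SS13}.

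\begin{Theorem}\label{thm:tame}
If the item values are independent and each has a $\kappa$-tame distribution, then a seller who knows $\kappa$ and sees only the purchases can achieve regret $\OTild(n^2\kappa^{2/3}T^{2/3})$.
\end{Theorem}

The exponent cannot be improved, since the lower bound of \cite{KL03} can be proved inside the class.

\begin{Theorem}\label{thm:lower}
For every $n\ge1$, every algorithm has regret $\Omega(T^{2/3})$ on some instance in which each value distribution is a mixture of at most four regular distributions.
\end{Theorem}

Our second result goes below $T^{3/4}$ in the full model of \cite{TW25}, where nothing is assumed about the marginals.

\begin{Theorem}\label{thm:general}
For arbitrary independent item values in $[0,1]$, a seller who sees only the purchases can achieve regret $\OTild(n^{13/7}T^{5/7})$.
\end{Theorem}

Both upper bounds extend, with one more factor of $n$, to buyers who want up to $k$ items, and more generally to buyers who are additive up to a matroid constraint (Theorem~\ref{thm:matroid}).

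\subsection{Technical Overview}

In this overview we ignore logarithms and factors of $n$. Regret $T^{2/3}$ means reaching accuracy $\eps$ at total cost $\eps^{-2}$. We can therefore afford only $\eps^{-2}$ pricing queries, too few to learn the distributions to accuracy $\eps$. The remaining information has to come from prices that are already nearly optimal, and these may form an irregular subset of $[0,1]^n$.

\paragraph{Linearizing the Revenue} We add noise of size about $\eps$ to each price. This costs only $O(\eps)$, because we can discount expensive items more than cheap ones. After smoothing, the revenue is essentially a multilinear function of $n$ vectors of dimension $1/\eps$. We use pricing queries to form a rough \emph{pilot} estimate of each distribution, and expand the revenue around the pilot. The first-order terms form a linear bandit of dimension $d\approx1/\eps$, whose regret $\sqrt{dT}$ is what we want.

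\paragraph{Controlling the Higher-Order Terms} The main difficulty is the remainder. If $\Delta_i$ is the error in the CDF of item $i$, a second-order term looks like $\int\Delta_j(x+p_j-p_i)\,W(x)\,d\Delta_i(x)$, where the weight $W$ depends on all the other prices. Showing that this is at most $\eps$ would not be enough, since a linear bandit can amplify a misspecification by a factor $\sqrt d$ \cite{LSW20}. We instead write each term as an inner product of a known unit vector, which depends on the prices, with an unknown vector, which does not. A suitable experimental design does not amplify errors of this form, whatever the dimension of the vectors. The norm of the unknown vector is at most the total variation of $\Delta_i$ times the $2$-variation of $\Delta_j$.

\paragraph{Tame Distributions} We estimate a tame CDF by thresholding its dyadic coefficients. With $N$ queries, the error has total variation $N^{-1/5}$ and $2$-variation $N^{-3/10}$. The product is $N^{-1/2}$, which equals $\eps$ at exactly the budget $N=\eps^{-2}$.

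\paragraph{General Distributions} In general the total variation of the error cannot be made small at this budget. We then use unbiased estimates, and redraw them after the design is fixed. Each higher-order term now contains one fresh mean-zero factor and one factor with small Fourier coefficients. Parseval's identity turns this into a gain of $\sqrt d$ over the deterministic bound, and $\eps^{-5/2}$ queries suffice.

\subsection{Discussion on the Purchase Feedback Model}

Three questions remain open. First, for arbitrary independent distributions we do not determine the optimal exponent, which lies between $2/3$ and $5/7$. Second, we have not optimized the powers of $n$, so our bounds improve on $n^{1/2}T^{3/4}$ only when $T$ exceeds a fixed power of $n$. Some polynomial dependence is unavoidable: the sample lower bound of \cite{TW25} uses three-point distributions, and it implies regret $\Omega(\sqrt{nT})$ for large $T$. Third, our results are information-theoretic. The algorithms enumerate $T^{O(n)}$ price vectors, and exact optimization is NP-hard even for known distributions \cite{CDP18}.

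\subsection{Related Work}

\paragraph{Learning mechanisms from samples and queries} Polynomial sample bounds for multi-item auctions with independent values appear in \cite{CD17,GW21,GHTZ21}. Pricing query complexity was introduced for one item in \cite{PSTW23a}, and \cite{PSTW23b} learns a regular CDF from such queries. The work of \cite{TW25} is the closest to ours. These papers count observations and do not charge for lost revenue.

\paragraph{Dynamic pricing with several prices} For nonparametric demand, the general methods of \cite{BZ12,KSU19} have regret exponents that tend to $1$ as $n$ grows. Regret $\OTild(\sqrt T)$ is known under a parametric choice model \cite{JNS19} or under concavity \cite{MW24}. Singla and Wang \cite{SW24} study the regret of selling one item to a sequence of buyers. For objectives given by a multi-dimensional CDF, Castiglioni, Lunghi and Marchesi obtain $\OTild(T^{3/4})$ in every fixed dimension \cite{CLM26a} and $\OTild(T^{7/10})$ in dimension two \cite{CLM26b}. They identify estimation on an irregular set of near-optimal points as the obstacle to doing better. Br\"ustle, Di Gregorio, Fusco and Leonardi \cite{BDFL26} obtain $\OTild(T^{2/3})$ for profit in bilateral trade, which has two prices. These last three papers allow correlated values, whereas we use independence to handle any number of prices.

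\paragraph{Techniques} Exploring first and then running a linear bandit is a known strategy for bilinear bandits \cite{JWWN19}. Our elimination algorithm follows \cite{LSW20,CJK21} and uses a regularized form of the design of Kiefer and Wolfowitz \cite{KW60}. Discounting expensive options more is a variant of an argument attributed to Nisan (see \cite{CHK07}). Coefficient thresholding is due to Donoho and Johnstone \cite{DJ94}, and sample splitting for quadratic functionals appears in \cite{BR88}. The factorization in Claim~\ref{clm:tree} is the usual binary tree decomposition (e.g.\ \cite{DNPR10}).

\subsection{Paper Organization}

Section~\ref{sec:prelim} sets up the expansion of the revenue and the bandit subroutine. Sections~\ref{sec:tame} and~\ref{sec:general} prove Theorems~\ref{thm:tame} and~\ref{thm:general}, and Section~\ref{sec:matroid} treats matroid buyers. Appendix~\ref{sec:lower} proves Theorem~\ref{thm:lower}. Appendix~\ref{sec:deferred} analyzes the bandit subroutine and proves Claim~\ref{clm:examples}.

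\section{Preliminaries}\label{sec:prelim}

\subsection{Notations}

In round $t$ the seller posts $\bp_t\in[0,\infty)^n$. A fresh buyer picks a utility-maximizing option among the items and the outside option, breaking ties toward the higher price and then by a fixed order. Let $\rev(\bp)$ be the expected payment and $\rev^*=\sup_{\bp}\rev(\bp)$. The regret is $T\cdot\rev^*-\E\sum_{t\le T}\rev(\bp_t)$. A pricing query for item $i$ is made by pricing all other items at $2$. It takes one round and costs regret at most $1$.

The notation $\OTild$ hides powers of $\log T$, and $C$ is a sufficiently large absolute constant. We may assume that $T$ is large and $n,\kappa\le T$, since otherwise our upper bounds are trivial. All algorithms stop when the rounds run out. Given an accuracy $\eps\in[1/T,1/2]$, let $M=2^L$ be the least power of two with $M\ge T^{10}$, let $J=3L$, and let $m$ be the least power of two with $m\ge 4nJ/\eps$. Put
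\[
h=4/M,\qquad K=M/m,\qquad \sigma=JKh\le\eps/n,\qquad d=2nm=\OTild(n^2/\eps),\qquad \Lambda=L+1 .
\]
Then $K\ge T^7$ and $d\le T^4$. We call a quantity \emph{negligible} if it is $O(n^2/K)$. Such a quantity is at most $\eps/\sqrt d$.

We work with real functions on $\Z_M=\{0,\dots,M-1\}$. Shifts, convolutions, and differences $\nabla f(x)=f(x+1)-f(x)$ are cyclic. The norms $\|\cdot\|_1$ and $\|\cdot\|_2$ and the Fourier transform $\cF f(k)=\sum_xf(x)e^{-2\pi\mathrm ikx/M}$ are unnormalized.

\subsection{Smoothed Prices}

Let $\varphi$ be the mass function of a sum of $J$ independent variables, each uniform on $\{0,\dots,K-1\}$. The set of \emph{arms} is $\cA=\{JK,\dots,M/4\}^n$. To play $a\in\cA$, the seller draws $\omega_1,\dots,\omega_n$ independently from $\varphi$ and posts the positive prices $h(a_i-\omega_i)$. The \emph{reward} is $ha_i\in[0,1]$ if item $i$ is bought, and $0$ if nothing is bought. It exceeds the payment by at most $\sigma$. Let $r(a)$ be the expected reward.

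\begin{Claim}\label{clm:arms}
$\max_{a\in\cA}r(a)\ge\rev^*-2\eps$.
\end{Claim}

\begin{proof}
Fix $\bp$ and label the items so that $p_1\le\dots\le p_n$. Let $\eta=(n+1)\sigma\le2\eps$, let $\tilde p_i$ be the point of $[\eta,1]$ closest to $p_i$, and put $a_i=\lfloor\tilde p_i/h\rfloor-iJK$. Then $a\in\cA$ and $ha_i\ge\tilde p_i-\eta$. The posted prices $p_i'$ always satisfy $\tilde p_i-p_i'\in[i\sigma,(i+1)\sigma)$. Hence the discounts $p_i-p_i'$ are strictly increasing in $i$, and they are positive when $p_i\ge\eta$.

Consider a buyer who takes item $i$ under $\bp$, so that $p_i\le 1$. If $p_i\ge\eta$, then under $\bp'$ she strictly prefers $i$ to the outside option and to every $j<i$. She therefore takes some $j\ge i$, and the reward is at least $\tilde p_j-\eta\ge p_i-\eta$. If $p_i<\eta$, the reward is trivially at least $p_i-\eta$.
\end{proof}

For integers $x$, let $F_i(x)=\pr[v_i<hx]$. Let $w_i=\lfloor v_i/h\rfloor+\omega_i<M/2$ and $G_i(x)=\pr[w_i<x]$. Define the multilinear form
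\begin{equation}\label{eq:phi}
\Phi_a(G)~=~\sum_{i=1}^n ha_i\sum_{x=a_i}^{M/2-1}\nabla G_i(x)\prod_{j\ne i}G_j(x+a_j-a_i).
\end{equation}
All arguments here lie in $[0,3M/4]$, so no shift wraps around. The utility of item $i$ lies in $[h(w_i-a_i),h(w_i-a_i+1))$. If the integers $w_j-a_j$ are distinct, the buyer takes $i$ exactly when $w_i-a_i$ is non-negative and is the largest of them. Any two of them coincide with probability at most $1/K$. Therefore
\begin{equation}\label{eq:ties}
|r(a)-\Phi_a(G)|~\le~n^2/K .
\end{equation}

Define $F_i^\circ(x)=F_i(x)-x/M$ on $\Z_M$. Since $F_i$ is $0$ for $x\le0$ and $1$ for $x>M/4$, we have $F_i(x)=x/M+F_i^\circ(x\bmod M)$ for $-M/4\le x<M$. Thus $G_i=\ell+\varphi*F_i^\circ$ on $\Z_M$, where $\ell(x)=(x-\E\omega_1)/M$ is known. Any estimate $\bar F_i^\circ$ of $F_i^\circ$ gives an estimate $\bar G_i=\ell+\varphi*\bar F_i^\circ$, whose error is
\begin{equation}\label{eq:conv}
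G_i-\bar G_i~=~\varphi*(F_i^\circ-\bar F_i^\circ).
\end{equation}

\subsection{A Variation Norm}

The $2$-variation $\var(f)$ is the maximum of $(\sum_{k\le s}(f(x_{k+1})-f(x_k))^2)^{1/2}$ over all $0\le x_1<\dots<x_s<M$, where $x_{s+1}=x_1$. Put $\|f\|_V=\|f\|_\infty+\var(f)$. This norm is invariant under cyclic shifts, so $\|\varphi*f\|_V\le\|f\|_V$. It satisfies $\|fg\|_V\le\|f\|_V\|g\|_V$. A function with values in $[0,1]$ that is monotone on an interval and zero elsewhere has norm at most $3$.

\begin{Claim}\label{clm:tree}
There are unit vectors $\chi(x)$ and a linear map $c$ such that $f(x)=\langle c(f),\chi(x)\rangle$ and $\|c(f)\|_2\le\Lambda\|f\|_V$ for all $f$ and all $x\in\Z_M$.
\end{Claim}

\begin{proof}
Index the coordinates by the dyadic subintervals $I$ of $\Z_M$, which form $\Lambda$ levels. Let $\chi(x)_I=\Lambda^{-1/2}\one[x\in I]$. Let $c(f)_I=\Lambda^{1/2}(f(\min I)-f(\min I'))$, where $I'$ is the parent of $I$, and let $c(f)_I=\Lambda^{1/2}f(0)$ at the root. The inner product telescopes to $f(x)$. Each level contributes at most $\Lambda\|f\|_V^2$ to $\|c(f)\|_2^2$.
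\end{proof}

\subsection{Expanding Around a Pilot}

Fix known functions $\bar G_1,\dots,\bar G_n$, called the \emph{pilot}. For any functions $Y_1,\dots,Y_n$, multilinearity gives
\begin{equation}\label{eq:expand}
\Phi_a(\bar G+Y)=\Phi_a(\bar G)+\sum_{\emptyset\ne S\subseteq[n]}\Phi_a^S(Y),\qquad \Phi_a^S=\sum_{i=1}^n\Phi_a^{S,i},
\end{equation}
where
\begin{align}
\Phi_a^{S,i}(Y)&=\sum_{x\in\Z_M}W_a^{S,i}(x)\,\nabla H_i(x)\prod_{j\in S\setminus\{i\}}Y_j(x+a_j-a_i),\label{eq:term}\\
W_a^{S,i}(x)&=ha_i\cdot\one[a_i\le x<M/2]\prod_{j\notin S\cup\{i\}}\bar G_j(x+a_j-a_i).\notag
\end{align}
Here $H_i=Y_i$ if $i\in S$, and $H_i=\bar G_i$ otherwise. The \emph{windows} $W_a^{S,i}$ are known to the seller.

\begin{Claim}\label{clm:linear}
Suppose that $\|G_j-\bar G_j\|_V\le1/n$ for all $j$.
\begin{enumerate}
\item[(a)] Every window satisfies $\|W_a^{S,i}\|_V\le9$.
\item[(b)] There are known vectors $z_a\in\R^d$ with the following property. If $Y_j=\varphi*g_j$ and $\|g_j\|_1\le2M$ for all $j$, then there is $\vartheta\in\R^d$ such that $\sum_j\Phi_a^{\{j\}}(Y)-\langle z_a,\vartheta\rangle$ is negligible for every $a$.
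\end{enumerate}
\end{Claim}

\begin{proof}
(a) Substitute $\bar G_j=G_j+(\bar G_j-G_j)$ and expand the product. In each term, the indicator and the factors $G_j$ form a monotone function on an interval. The norm is therefore at most $3(1+1/n)^n\le9$.

(b) For $m\le|k|\le M/2$ we have $|\cF\varphi(k)|\le(K|\sin(\pi k/M)|)^{-J}\le2^{-J}=M^{-3}$. So $Y_j$ is within $2/M^2$, in the sup norm, of the space of real functions with Fourier support in $|k|<m$. This space has dimension less than $2m$. Let $z_a$ list the values of the linear maps $\Phi_a^{\{j\}}$, $j\in[n]$, on a basis of it. By (a) and \eqref{eq:term}, the total error is $O(n^2M\cdot M^{-2})$.
\end{proof}

\subsection{Linear Bandits with Dominated Errors}

Write $\|X\|_{L^2}=(\E X^2)^{1/2}$ for a random variable $X$.

\begin{Definition}
A random function $e:\cA\to\R$ is \emph{$B$-dominated} if the seller knows $B$ and vectors $\psi_a$ with $\|\psi_a\|_2\le1$ such that
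\[
\Big\|\sum_a\mu_ae(a)\Big\|_{L^2}~\le~B\,\Big\|\sum_a\mu_a\psi_a\Big\|_2\qquad\text{for every fixed }\mu\in\R^{\cA}.
\]
\end{Definition}

For example, $e(a)=\langle\psi_a,\zeta\rangle$ is $B$-dominated if $\zeta$ is an unknown vector of norm at most $B$. If $e_t$ is $B_t$-dominated with vectors $\psi^t_a$, then $\sum_te_t$ is $B$-dominated for $B=\sum_tB_t$. To see this, take $\psi_a=\bigoplus_t\sqrt{B_t/B}\,\psi_a^t$ and apply the triangle and Cauchy--Schwarz inequalities.

A \emph{survey} is a subroutine that uses $N_0\ge0$ rounds and returns a random function $\hat r:\cA\to\R$, independently on each call.

\begin{Lemma}\label{lma:bandit}
Suppose that a survey satisfies $\hat r(a)-r(a)=\langle z_a,\vartheta\rangle+e(a)+e'(a)$, where the $z_a\in\R^d$ are known, $\vartheta$ is any random vector, $e$ is $\eps$-dominated, and $|e'(a)|\le\eps/\sqrt d$ always. Then the seller can achieve regret $\OTild(\eps T+n^3/\eps^2+nN_0)$.
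\end{Lemma}

The proof is in Appendix~\ref{sec:bandit}.

\section{$n^2T^{2/3}$ Upper Bound for Tame Distributions}\label{sec:tame}

\subsection{Proof of Theorem~\ref{thm:tame}}

We analyze Algorithm~\ref{alg:tame}.

\begin{algorithm}[ht]
\caption{\textsc{Pricing with Tame Distributions}}\label{alg:tame}
\begin{algorithmic}[1]
\State Set $\eps=n^2\kappa^{2/3}T^{-1/3}$ and $N=CL^Cn^5\kappa^2/\eps^2$.
\State Run the estimator of Lemma~\ref{lma:pilot} on each item, and form the pilot $\bar G$.
\State Run the algorithm of Lemma~\ref{lma:bandit} with the survey that uses no rounds and returns $\hat r(a)=\Phi_a(\bar G)$.
\end{algorithmic}
\end{algorithm}

\noindent\textbf{Step 1: The pilot is accurate in two norms.}

\begin{Lemma}\label{lma:pilot}
Let $N\ge1$. There is an estimator such that, for any $\kappa$-tame distribution, with probability at least $1-1/M$ it makes $O(L^2N)$ pricing queries and returns $\bar F^\circ$ with
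\[
\|\nabla(F^\circ-\bar F^\circ)\|_1\le\rho_1:=\OTild(\kappa^{3/5}N^{-1/5}),\qquad
\|F^\circ-\bar F^\circ\|_V\le\rho_2:=\OTild(\kappa^{2/5}N^{-3/10}).
\]
\end{Lemma}

\noindent\textbf{Step 2: The higher-order terms are dominated.}

\begin{Lemma}\label{lma:higher}
Let $\Delta=G-\bar G$. Suppose that $\|\nabla\Delta_j\|_1\le\rho_1$ and $\|\Delta_j\|_V\le\rho_2$ for all $j$, and that $n\Lambda\rho_2\le1$. Then $a\mapsto\sum_{|S|\ge2}\Phi_a^S(\Delta)$ is $O(\Lambda^2n^2\rho_1\rho_2+\Lambda^3n^3\rho_2^2)$-dominated.
\end{Lemma}

We prove the two lemmas in the next subsections, after deducing the theorem from them.

\begin{proof}[Proof of Theorem~\ref{thm:tame}]
If $\eps>1/2$ the bound is trivial. Otherwise, condition on the success of Lemma~\ref{lma:pilot} for all items. Failure adds at most $nT/M\le1$ to the regret. By \eqref{eq:conv}, the bounds $\rho_1$ and $\rho_2$ also hold for $\Delta_j$. Our choice of $N$ gives $n\Lambda\rho_2\le1$, and it makes the bound of Lemma~\ref{lma:higher} equal to
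\[
\OTild\big(n^2\kappa N^{-1/2}+n^3\kappa^{4/5}N^{-3/5}\big)~\le~\eps .
\]
By \eqref{eq:ties} and \eqref{eq:expand}, $r(a)-\hat r(a)$ equals $\sum_{S\ne\emptyset}\Phi_a^S(\Delta)$ up to a negligible error. Claim~\ref{clm:linear}(b) handles $|S|=1$, and Lemma~\ref{lma:higher} handles $|S|\ge2$. So Lemma~\ref{lma:bandit} applies with $N_0=0$. Including the cost of the pilot, the regret is
\[
\OTild(nN+\eps T+n^3/\eps^2)~=~\OTild(n^2\kappa^{2/3}T^{2/3}).\qedhere
\]
\end{proof}

\subsection{Factoring the Remainder: Proof of Lemma~\ref{lma:higher}}

Fix $S$ and $i$, and let $U=S\setminus\{i\}$. In \eqref{eq:term} the window is known, while the functions $\Delta_j$ are unknown but are shifted by known amounts. We apply Claim~\ref{clm:tree} to the window at the point $x$, and to $\Delta_j(x+\cdot)$ at the point $a_j-a_i$. This gives $\Phi_a^{S,i}(\Delta)=\langle\psi_a,\zeta\rangle$, where
\[
\psi_a=\frac{c(W_a^{S,i})}{9\Lambda}\otimes\bigotimes_{j\in U}\chi(a_j-a_i),\qquad
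\zeta=9\Lambda\sum_x\nabla H_i(x)\,\chi(x)\otimes\bigotimes_{j\in U}c\big(\Delta_j(x+\cdot)\big).
\]
The vector $\psi_a$ is known, and its norm is at most $1$ by Claim~\ref{clm:linear}(a). The vector $\zeta$ does not depend on $a$. By shift invariance,
\[
\|\zeta\|_2~\le~9\Lambda\,\|\nabla H_i\|_1\,(\Lambda\rho_2)^{|U|}.
\]
If $i\in S$, then $|U|\ge1$ and $\|\nabla H_i\|_1\le\rho_1$. If $i\notin S$, then $|U|\ge2$ and $\|\nabla H_i\|_1\le2+\rho_1$. Put $y=n\Lambda\rho_2\le1$. The sum of $(\Lambda\rho_2)^{|U|}$ over $|U|\ge1$ is at most $e^y-1\le2y$, and the sum over $|U|\ge2$ is at most $y^2$. Adding over all $S$ and $i$, the remainder is $9\Lambda n(3\rho_1y+2y^2)$-dominated. \qed

\subsection{Estimating a Tame Distribution: Proof of Lemma~\ref{lma:pilot}}

\paragraph{Extra Notations.} Let $I=[l,l')$ range over the dyadic subintervals of $[0,M)$ of length at least $2$. They form $L$ levels. Define
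\[
\alpha_I=F\Big(\frac{l+l'}2\Big)-\frac{F(l)+F(l')}2,\qquad \nu_I=F(l')-F(l)+h(l'-l),\qquad o_I=\frac{|\alpha_I|}{\nu_I}\le\frac12 .
\]
Let $t_I$ be the piecewise linear tent that equals $1$ at the midpoint of $I$ and vanishes outside $(l,l')$. Repeated linear interpolation gives $F^\circ=\sum_I\alpha_It_I$.

The $\nu_I$ on each level sum to $5$. The number $2\alpha_I$ is the difference between the masses of the two halves of $I$. So tameness with $w=h(l'-l)/2$ shows that the $o_I$ on each level below the root sum to at most $\kappa L$. Hence
\begin{equation}\label{eq:sums}
\sum_I\nu_I=5L,\qquad\sum_Io_I\le\kappa L^2 .
\end{equation}

\paragraph{The estimator.} Let $\tau=N^{-1/3}$. Start with all $\bar\alpha_I=0$ and visit the root. On visiting $I$, compute an estimate $\hat\nu_I$ of $\nu_I$ within $\tau$, using $O(L/\tau^2)$ queries. If $\hat\nu_I\ge2\tau$, \emph{expand} $I$ as follows:
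\begin{enumerate}
\item Estimate $\alpha_I$ within $e_I=(N\hat\nu_I)^{-1/2}$, using $O(LN\hat\nu_I)$ queries.
\item If the estimate has absolute value at least $2e_I$, set $\bar\alpha_I$ equal to it.
\item Visit the two halves of $I$, if they have length at least $2$.
\end{enumerate}
Return $\bar F^\circ=\sum_I\bar\alpha_It_I$.

By Hoeffding's inequality and a union bound, all of the at most $2M$ estimates have the stated accuracy with probability at least $1-1/M$. Assume that this happens. An expanded interval has $\nu_I\ge\tau$ and $\frac23\nu_I\le\hat\nu_I\le2\nu_I$. Thus $O(L/\tau)$ intervals are visited, and the number of queries is $O(L^2/\tau^3+L^2N)=O(L^2N)$.

\paragraph{Bounding the coefficients.} Let $\delta_I=\alpha_I-\bar\alpha_I$. We claim that every $I$ satisfies
\begin{equation}\label{eq:coef}
|\delta_I|~\le~4\min\{\nu_Io_I,\ (N\nu_I)^{-1/2}\}.
\end{equation}
If $I$ is expanded and its estimate is kept, then $|\delta_I|\le e_I\le|\alpha_I|$. If it is expanded and its estimate is dropped, then $|\delta_I|=|\alpha_I|\le3e_I$. Both cases imply \eqref{eq:coef}. If $I$ is not expanded, then $\nu_I<3\tau$. In that case $|\delta_I|=|\alpha_I|\le3\tau/2$ and $(N\nu_I)^{-1/2}\ge\tau/\sqrt3$, and \eqref{eq:coef} holds again.

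A minimum is at most any weighted geometric mean, so
\[
|\delta_I|\le4N^{-1/5}\nu_I^{2/5}o_I^{3/5},\qquad\delta_I^2\le16N^{-3/5}\nu_I^{1/5}o_I^{4/5}.
\]
H\"older's inequality and \eqref{eq:sums} give $\sum_I|\delta_I|=\OTild(\kappa^{3/5}N^{-1/5})$ and $\sum_I\delta_I^2=\OTild(\kappa^{4/5}N^{-3/5})$.

\paragraph{Bounding the two norms.} The first bound of the lemma follows from $\|\nabla t_I\|_1=2$. For the second, let $f$ be the sum of $\delta_It_I$ over one level, and take any sequence of points as in the definition of $\var(f)$. The squared increments inside one interval $I$ sum to at most $2\delta_I^2$. A step from $I$ to another interval $I'$ contributes at most $2\delta_I^2+2\delta_{I'}^2$, and each interval is entered and left at most once. Hence $\|f\|_V\le(1+\sqrt6)(\sum\delta_I^2)^{1/2}$, with the sum taken over the level. Adding the levels gives $\|F^\circ-\bar F^\circ\|_V\le4(L\sum_I\delta_I^2)^{1/2}$. \qed

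\section{$n^{13/7}T^{5/7}$ Upper Bound for General Distributions}\label{sec:general}

\subsection{An Unbiased Estimator}

To estimate one distribution, make $N$ pricing queries at thresholds $hx_1,\dots,hx_N$, where the $x_t$ are independent and uniform on $\Z_M$. Let $y_t=\one[v_t<hx_t]-x_t/M\in[-1,1]$, where $v_t$ is the hidden value in query $t$. The \emph{raw estimate} is
\[
\hat F^\circ(x)=\frac MN\sum_{t=1}^Ny_t\cdot\one[x=x_t],
\]
and its \emph{noise} is $\xi=\hat F^\circ-F^\circ$. For a function $g$, let $\beta(g)=\|\cF g\|_\infty/M$. Parseval's identity gives
\begin{equation}\label{eq:parseval}
\|f*g\|_2~\le~M\beta(g)\,\|f\|_2 .
\end{equation}

\begin{Claim}\label{clm:noise}
We have $\|\xi\|_1\le2M$, and $\E\langle f,\xi\rangle^2\le\frac MN\|f\|_2^2$ for every fixed $f$. Moreover, for some $\beta_0=O(\sqrt{L/N})$ we have $\E\beta(\xi)^2\le\beta_0^2$ and $\pr[\beta(\xi)>\beta_0]\le1/M$.
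\end{Claim}

\begin{proof}
Both $\hat F^\circ$ and $F^\circ$ have $\ell_1$ norm at most $M$. Since $\E\hat F^\circ=F^\circ$, the quantity $\langle f,\xi\rangle$ is the centered average of $N$ independent copies of $My_tf(x_t)$, whose second moment is at most $M\|f\|_2^2$. Likewise, $\cF\xi(k)/M$ is the centered average of $N$ independent complex variables of modulus at most $1$. Hoeffding's inequality gives $\pr[\beta(\xi)>s]\le4Me^{-Ns^2/4}$, which implies the last two bounds.
\end{proof}

\begin{Claim}\label{clm:kernel}
Let $\theta\in\{\varphi,K\nabla\varphi\}$. Then $\|\theta\|_1\le2$ and $\|\theta\|_2\le2K^{-1/2}$, and $\|\theta*g\|_V\le14m\beta(g)$ for every $g$.
\end{Claim}

\begin{proof}
The function $\varphi$ is a convolution of $J\ge3$ copies of a uniform mass function $u$, for which $\|u\|_2=K^{-1/2}$ and $\|K\nabla u\|_1=2$. This gives the first two bounds, and also $\|\nabla\theta\|_2\le4K^{-3/2}$. Let $f=\theta*g$. All real $s,t$ satisfy
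\[
(s-t)^2~\le~2\big|s|s|-t|t|\big|~\le~2|s-t|(|s|+|t|).
\]
Together with \eqref{eq:parseval}, this gives
\[
\var(f)^2~\le~2\|\nabla(f|f|)\|_1~\le~4\|f\|_2\|\nabla f\|_2~\le~32m^2\beta(g)^2 .
\]
So $\var(f)\le6m\beta(g)$, and $\|f\|_\infty\le\|f\|_2/\sqrt M+\var(f)\le8m\beta(g)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:general}}

\begin{algorithm}[ht]
\caption{\textsc{Pricing with General Distributions}}\label{alg:general}
\begin{algorithmic}[1]
\State Set $\eps=n^{13/7}T^{-2/7}$ and $N=\lceil CL^Cn^{9/2}\eps^{-5/2}\rceil$.
\State Compute one raw estimate for each item, and form the pilot $\bar G$.
\State Run the algorithm of Lemma~\ref{lma:bandit} with the following survey: compute a fresh raw estimate $\hat F_j^\circ$ for each item, set $\hat G_j=\ell+\varphi*\hat F_j^\circ$, and return $\hat r(a)=\Phi_a(\hat G)$.
\end{algorithmic}
\end{algorithm}

We analyze Algorithm~\ref{alg:general}. Write $\bar\xi_j$ for the noise of the pilot and $\xi_j$ for the noise in one survey. Then
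\[
G_j-\bar G_j=\varphi*(-\bar\xi_j),\qquad\hat G_j-\bar G_j=\varphi*(\xi_j-\bar\xi_j).
\]

\begin{Lemma}\label{lma:random}
Fix a pilot with $\beta(\bar\xi_j)\le\beta_0$ for all $j$, and suppose that $28n\Lambda m\beta_0\le1$. Then
\[
e(a)=\sum_{|S|\ge2}\big(\Phi_a^S(\hat G-\bar G)-\Phi_a^S(G-\bar G)\big)
\]
is $O(\Lambda n^3m^{3/2}\beta_0/\sqrt N)$-dominated.
\end{Lemma}

We prove the lemma in Section~\ref{sec:random}, after deducing the theorem from it.

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Assume $\eps\le1/2$, as otherwise the bound is trivial. Condition on a pilot with $\beta(\bar\xi_j)\le\beta_0$ for all $j$. This fails with probability at most $n/M$. Since $m=\OTild(n/\eps)$, our choice of $N$ gives $28n\Lambda m\beta_0\le1$, and it makes the bound of Lemma~\ref{lma:random} equal to $\OTild(n^3m^{3/2}/N)\le\eps$. By Claim~\ref{clm:kernel}, $\|G_j-\bar G_j\|_V\le1/n$.

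Expand both $\Phi_a(\hat G)$ and $\Phi_a(G)$ by \eqref{eq:expand}. Up to a negligible error,
\[
\hat r(a)-r(a)=\sum_j\Phi_a^{\{j\}}(\varphi*\xi)+e(a).
\]
Claim~\ref{clm:linear}(b) handles the first sum. So Lemma~\ref{lma:bandit} applies with $N_0=nN$, and the regret is
\[
\OTild(\eps T+n^3/\eps^2+n^2N)~=~\OTild(\eps T+n^{13/2}\eps^{-5/2})~=~\OTild(n^{13/7}T^{5/7}).\qedhere
\]
\end{proof}

\subsection{Cancellation in the Remainder: Proof of Lemma~\ref{lma:random}}\label{sec:random}

\paragraph{Isolating a fresh factor.} Changing one argument at a time, we write $e(a)$ as the sum of $\Phi_a^{S,i}(\varphi*g)$ over all $|S|\ge2$, $i\in[n]$ and $l\in S$, where
\[
g_l=\xi_l,\qquad g_j=\xi_j-\bar\xi_j\ \text{ for }j<l,\qquad g_j=-\bar\xi_j\ \text{ for }j>l .
\]
Fix $S$, $i$ and $l$. Given the pilot, the $g_j$ are independent and satisfy $\|\beta(g_j)\|_{L^2}\le2\beta_0$. Let $\theta_i=K\nabla\varphi$, and let $\theta_j=\varphi$ for $j\ne i$. Substituting $x+a_i-a_l$ for $x$ in \eqref{eq:term} gives
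\begin{equation}\label{eq:shifted}
\Phi_a^{S,i}(\varphi*g)=\frac1K\sum_x\widetilde W_a(x)\prod_{j\in S}(\theta_j*g_j)(x+a_j-a_l).
\end{equation}
The known function $\widetilde W_a$ is a cyclic shift of $W_a^{S,i}$ if $i\in S$, and of $W_a^{S,i}\cdot K\nabla\bar G_i$ if $i\notin S$.

We check that $\|\widetilde W_a\|_V\le63$. Claim~\ref{clm:linear}(a) applies, since $\|G_j-\bar G_j\|_V\le14m\beta_0\le1/n$. We have $K\nabla\bar G_i=K\nabla G_i+\theta_i*\bar\xi_i$, and the second term has norm at most $1$ by Claim~\ref{clm:kernel}. On the support of the window, $K\nabla G_i(x)=\pr[x-K<w_i'\le x]$, where $w_i'$ is $w_i$ with one uniform summand removed. This is a difference of two CDFs, so its norm is at most $6$. The bound $9\cdot(6+1)$ follows.

\paragraph{Choosing the known vectors.} Pick $k\in S\setminus\{l\}$, and let $U=S\setminus\{k,l\}$. Define
\[
\psi_a=\Bigg(\frac{c(\widetilde W_a)}{63\Lambda}\otimes\bigotimes_{j\in U}\chi(a_j-a_l)\Bigg)\otimes\frac{\sqrt K}2\,\theta_k(a_k-a_l-\cdot).
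\]
This vector is known and has norm at most $1$. Fix $\mu\in\R^{\cA}$, and view $P=\sum_a\mu_a\psi_a$ as a matrix $(P_{\iota,y})$, where $y\in\Z_M$ indexes the last factor and $\iota$ indexes the others. Define
\[
\zeta(x)=\chi(x)\otimes\bigotimes_{j\in U}c\big((\theta_j*g_j)(x+\cdot)\big),\qquad
Q(x)=\sum_\iota\zeta_\iota(x)\sum_yP_{\iota,y}\,g_k(x+y).
\]
Note that $(\theta_k*g_k)(x+s)=\sum_y\theta_k(s-y)g_k(x+y)$. So \eqref{eq:shifted} and Claim~\ref{clm:tree} give
\begin{equation}\label{eq:pairing}
\sum_a\mu_a\Phi_a^{S,i}(\varphi*g)~=~\frac{126\Lambda}{K^{3/2}}\,\langle\theta_l*\xi_l,\,Q\rangle .
\end{equation}

\paragraph{Bounding the second moment.} Apply Cauchy--Schwarz over $\iota$, and then \eqref{eq:parseval} to each row of $P$. With Claims~\ref{clm:tree} and~\ref{clm:kernel}, we get
\[
\|Q\|_2~\le~\max_x\|\zeta(x)\|_2\cdot M\beta(g_k)\|P\|_2~\le~M\beta(g_k)\|P\|_2\prod_{j\in U}14\Lambda m\beta(g_j),
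\]
where $\|P\|_2$ is the Euclidean norm of the entries of $P$. The function $Q$ is independent of $\xi_l$, and $\|\theta_l\|_1\le2$. So Claim~\ref{clm:noise} gives $\E[\langle\theta_l*\xi_l,Q\rangle^2\mid Q]\le\frac{4M}N\|Q\|_2^2$. Using the independence of the $g_j$ and $M=Km$, the $L^2$ norm of \eqref{eq:pairing} is at most
\[
\frac{504\,\Lambda\,m^{3/2}\beta_0}{\sqrt N}\,(28\Lambda m\beta_0)^{|S|-2}\,\|P\|_2 .
\]

\paragraph{Summing the terms.} There are $ns\binom ns$ triples $(S,i,l)$ with $|S|=s$. Since $28\Lambda m\beta_0\le1/n$,
\[
\sum_{s\ge2}ns\binom ns(28\Lambda m\beta_0)^{s-2}~\le~n^3\sum_{s\ge2}\frac1{(s-1)!}~\le~2n^3 .
\]
Adding the domination bounds of all the terms proves the lemma. \qed

\section{Extension to Matroid Buyers}\label{sec:matroid}

Fix a known matroid on the items, without loops. A \emph{matroid buyer} scans the items of non-negative utility in decreasing order of utility, breaking ties as before, and takes each item that keeps her set independent. This maximizes her additive utility. The seller sees the set that she takes.

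\begin{Theorem}\label{thm:matroid}
For a matroid buyer with independent values, the seller can achieve regret $\OTild(n^3\kappa^{2/3}T^{2/3})$ for $\kappa$-tame distributions and $\OTild(n^{20/7}T^{5/7})$ for arbitrary distributions.
\end{Theorem}

\begin{proof}
Define the reward as the sum of $ha_i$ over the items bought, and divide all rewards and payments by $n$. The proofs above use the buyer's behavior only through pricing queries, Claim~\ref{clm:arms}, equations \eqref{eq:ties}, \eqref{eq:expand} and \eqref{eq:term}, and the bound on the windows. Pricing queries are unchanged. We establish the other facts.

\emph{The expansion.} Item $i$ is bought exactly when its utility is non-negative and it is not spanned by the items ahead of it. Let $\Gamma_i(z)$ be the probability that $i$ is not spanned by a random set that omits each $j\ne i$ independently with probability $z_j$. This is a multilinear polynomial that is non-decreasing on the unit cube. Replace the product in \eqref{eq:phi} by $\frac1n\Gamma_i((G_j(x+a_j-a_i))_{j\ne i})$. Then \eqref{eq:ties} holds. So do \eqref{eq:expand} and \eqref{eq:term}, once the product in the window is replaced by the mixed derivative $\frac1n\partial_{S\setminus\{i\}}\Gamma_i$ evaluated at the shifted pilot.

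Evaluated at the shifted functions $G_j$, a derivative $\partial_U\Gamma_i$ is a signed sum of $2^{|U|}$ monotone functions with values in $[0,1]$. Expanding around $G$ as in Claim~\ref{clm:linear}(a) gives $\|W_a^{S,i}\|_V\le3\cdot2^{|S|}(1+2/n)^n=O(2^{|S|})$. The factor $2^{|S|}$ changes the sums over $S$ in Lemmas~\ref{lma:higher} and~\ref{lma:random} by only a constant factor.

\emph{The best arm.} Take $\bp$, $\tilde p$ and $a$ as in Claim~\ref{clm:arms}, with labels chosen so that under $\bp$ ties go to the larger label. Let $X(u)$ be the set bought at utilities $u$ when ties go to the larger label. Fix $t$ with $p_t\ge\eta$. The discount vector is increasing and is positive from $t$ on. So we can apply it in steps, each of which either lowers the utilities on a prefix ending before $t$ or raises them on a suffix, by a common amount.

A step of the first kind removes no item of $[t,n]$ from $X(u)$. A step of the second kind removes no item of the suffix, adds no item outside the suffix, and does not decrease $|X(u)|$. In both cases $|X(u)\cap[t,n]|$ does not decrease. The vector $(\tilde p_j-\eta)_j$ is a non-negative combination of the indicators of these sets $[t,n]$. Hence $\sum_{j\in X(u)}(\tilde p_j-\eta)$ does not decrease either. Under the final prices, two items tie with probability at most $n^2/K$. Thus Claim~\ref{clm:arms} holds for the rescaled revenue, up to a negligible error.

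The bounds of Theorems~\ref{thm:tame} and~\ref{thm:general} therefore hold for the rescaled regret. Multiplying by $n$ proves the theorem.
\end{proof}

\appendix

\section{$T^{2/3}$ Lower Bound for Tame Distributions}\label{sec:lower}

We prove Theorem~\ref{thm:lower} by the argument of \cite{KL03}. Give all items but one the value $0$, so that only one price matters.

\paragraph{The hard instance.} Let $D_0$ satisfy $\pr[v\ge x]=1/(4x)$ on $[1/4,1]$. No price earns more than $1/4$ under $D_0$. Let $k_0=\lceil4T^{1/3}\rceil$, $\gamma=1/(2k_0)$, and $x_k=1/2+k\gamma$. For $k\in[k_0]$, obtain $D_k$ from $D_0$ by moving the mass of $[x_{k-1},x_k)$ to $x_k$. Then $D_k$ is a mixture of at most two point masses and at most two densities proportional to $x^{-2}$ on an interval. Each of these is regular.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
The sale probabilities under $D_0$ and $D_k$ agree outside $I_k=(x_{k-1},x_k]$. Inside $I_k$ they lie in $[1/4,1/2]$ and differ by at most $\gamma$, so one round there contributes KL divergence at most $6\gamma^2$. Under $D_k$, the price $x_k$ earns at least $1/4+\gamma/4$.

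Let $N_k$ count the rounds with a price in $I_k$. Some $k$ has $\E_{D_0}N_k\le T/k_0=2\gamma T\le T/4$. For this $k$, the KL divergence between the two transcripts is at most $12\gamma^3T\le1/8$. Pinsker's inequality gives $\E_{D_k}N_k\le T/2$. The regret under $D_k$ is therefore at least $\gamma T/8=\Omega(T^{2/3})$.
\end{proof}

\section{Deferred Proofs}\label{sec:deferred}

\subsection{Proof of Lemma~\ref{lma:bandit}}\label{sec:bandit}

We first construct a design that cancels the vectors $z_a$ exactly and does not amplify the vectors $\psi_a$.

\begin{Claim}\label{clm:design}
For every non-empty $A\subseteq\cA$ there are a distribution $q$ on $A$ and weights $\lambda_{ab}$, for $a\in A$ and $b$ in the support of $q$, such that every $a\in A$ satisfies
\[
\sum_b\lambda_{ab}z_b=z_a,\qquad\sum_b\frac{\lambda_{ab}^2}{q_b}\le2d,\qquad\Big\|\psi_a-\sum_b\lambda_{ab}\psi_b\Big\|_2^2\le2 .
\]
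\end{Claim}

\begin{proof}
Identify the span of $\{z_a:a\in A\}$ with $\R^{d'}$, where $d'\le d$. Let $y_a=(z_a,\psi_a)$, and let $\Pi$ be the projection onto the $\psi$-coordinates. Put $\Sigma=\sum_bq_by_by_b^\top$ and $X=\Sigma+\Pi/d$. Choose $q$ to maximize $\det X$, which is positive for uniform $q$. First-order optimality gives, for every $a\in A$,
\[
y_a^\top X^{-1}y_a~\le~\tr(X^{-1}\Sigma)~=~\tr(I-X^{-1}\Pi/d).
\]
The $\psi$-block of $X^{-1}$ is $(R+I/d)^{-1}$, where $R\succeq0$ is the Schur complement of the $z$-block in $\Sigma$. Since $\tr R\le\sum_bq_b\|\psi_b\|_2^2\le1$, the trace above equals
\[
d'+\tr\big(R(R+I/d)^{-1}\big)~\le~d'+d\cdot\tr R~\le~2d .
\]
Let $u=X^{-1}y_a$ and $\lambda_{ab}=q_b\langle y_b,u\rangle$. Then $y_a-\sum_b\lambda_{ab}y_b=\Pi u/d$, and
\[
\sum_b\lambda_{ab}^2/q_b+\|\Pi u\|_2^2/d~=~u^\top Xu~\le~2d .
\]
All three properties follow.
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lma:bandit}]
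Keep a set $A$ of active arms, initially $\cA$. Run phases $k=1,\dots,\lceil\log_2(1/\eps)\rceil$, and put $\gamma=2^{-k}\ge\eps/2$ in phase $k$. At the start of a phase, apply Claim~\ref{clm:design} to $A$. A \emph{trial} calls the survey once, plays $s=\lceil d/\gamma^2\rceil$ independent arms $b_1,\dots,b_s\sim q$, and observes their rewards $R_1,\dots,R_s$. For every $a\in A$ it computes
\[
Z(a)=\hat r(a)-\sum_b\lambda_{ab}\hat r(b)+\frac1s\sum_{t=1}^s\frac{\lambda_{ab_t}}{q_{b_t}}R_t .
\]
Let $\mu_b=\one[b=a]-\lambda_{ab}$. Then $Z(a)-r(a)$ equals $\sum_b\mu_b(\hat r(b)-r(b))$ plus a mean-zero term of variance at most $2d/s\le2\gamma^2$. The vector $\mu$ is fixed before the survey is called. It satisfies
\[
\sum_b\mu_bz_b=0,\qquad\Big\|\sum_b\mu_b\psi_b\Big\|_2\le\sqrt2,\qquad\|\mu\|_1\le1+\sqrt{2d}\le3\sqrt d .
\]
Hence $\|Z(a)-r(a)\|_{L^2}\le(\sqrt2+3)\eps+\sqrt2\gamma\le11\gamma$. By Chebyshev's inequality, $|Z(a)-r(a)|\le22\gamma$ with probability at least $3/4$.

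Run $O(\log(|\cA|T))=\OTild(n)$ independent trials, and take the median for each arm. With probability at least $1-1/T$, all medians in all phases have error at most $22\gamma$. Delete the arms whose median is more than $44\gamma$ below the largest one. Then a best arm always survives, and every survivor is within $88\gamma$ of it. After the last phase, play any survivor.

Against the best arm, phase $k$ costs $\OTild(n(N_0+d/\gamma))$, and the remaining rounds cost $O(\eps T)$. By Claim~\ref{clm:arms} and $\sigma\le\eps$, comparing payments with $\rev^*$ adds at most $3\eps T$. The lemma follows from $d=\OTild(n^2/\eps)$.
\end{proof}

\subsection{Proof of Claim~\ref{clm:examples}}

Fix $w$, and let $s_j=|\pi_{j+1}-\pi_j|/(\pi_j+\pi_{j+1}+2w)$. Then $s_j\le1$ and $s_j\le|\ln(\pi_{j+1}+w)-\ln(\pi_j+w)|$. The numbers $\ln(\pi_j+w)$ lie in an interval of length at most $\ln(2/w)$.

\paragraph{Unimodal distributions.} Here the CDF is convex to the left of some point and concave to its right, and an atom at that point is allowed. The $\pi_j$ are non-decreasing before the cell containing the point and non-increasing after it. Hence $\sum_js_j\le2\ln(2/w)+2\le10\ln(2/w)$.

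\paragraph{Regular distributions.} We call a distribution regular if $1/\pr[v\ge x]$ is convex on the interval of $x\ge0$ where it is finite. For distributions with a density this is the usual monotonicity of virtual values, and it also allows point masses. Let $q_j=\pr[v\ge jw]$, and let $j^*$ be the last index with $q_{j^*}\ge w$. The terms with $j>j^*$ sum to at most $q_{j^*+1}/w\le1$, and $s_{j^*-1}+s_{j^*}\le2$.

For $j<j^*$ we have $\pi_j=q_jq_{j+1}(1/q_{j+1}-1/q_j)$, and the last factor is non-decreasing by convexity. Thus $\pi_{j+1}\ge\pi_jq_{j+2}/q_j$ for $j\le j^*-2$. In such a step, $\ln(\pi_j+w)$ falls by at most $\ln(q_j/q_{j+2})$. These falls total at most $2\ln(1/w)$, so the total variation over these steps is at most $5\ln(2/w)$. Hence $\sum_js_j\le5\ln(2/w)+3\le10\ln(2/w)$.

\paragraph{Mixtures.} If $\pi=\sum_c\lambda_c\pi^c$ with weights $\lambda_c\in[0,1]$, then
\[
s_j~\le~\sum_c\frac{\lambda_c|\pi^c_{j+1}-\pi^c_j|}{\lambda_c(\pi^c_j+\pi^c_{j+1})+2w}~\le~\sum_c\frac{|\pi^c_{j+1}-\pi^c_j|}{\pi^c_j+\pi^c_{j+1}+2w}.
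\]
So the parameter $\kappa$ of a mixture is at most the sum of the parameters of its components.

\paragraph{Densities of bounded variation.} If the density $f$ has total variation $V$ on $\R$, then $\sum_j|\pi_{j+1}-\pi_j|\le\int|f(x+w)-f(x)|\,dx\le wV$. Hence $\sum_js_j\le V/2\le V\ln(2/w)$. \qed

\end{document}
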